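# Optimal bounds for generators of the unramified Milnor K-theory of a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a curve of genus $g\ge1$ with a rational point $O$, de Jeu proved that the kernel of the tame symbol lies in the subgroup of $K_2$ generated by symbols of functions in $L(3gO)$. We remove the rational point, allow any divisor above an explicit degree, and treat all Milnor K-groups. We also shrink the generating set: in de Jeu's setting, the second entry can be taken in $L(\lfloor 5g/2\rfloor O)$. Finally, we show that the overall bound $3g$ cannot be lowered in any genus, even over $\mathbb Q$. Our general bound is also attained whenever the index is a prime power dividing $g-1$.

## 1. Introduction

Let $C$ be a regular integral projective curve over a field $k=H^0(C,\mathcal O_C)$, with arithmetic genus $g\ge1$ and function field $F$. "Point" means closed point. The *index* of $C$ is the least positive degree of a divisor. The *degree* of $u\in F^*$ is the degree of its polar divisor $(u)_\infty$.

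We write $K_n$ for Milnor K-theory. The residue map $\partial_P:K_n(F)\to K_{n-1}(k(P))$ sends $\{\pi,u_2,\dots,u_n\}$ to $\{u_2(P),\dots,u_n(P)\}$, where $\pi$ is a uniformizer and the $u_i$ are units at $P$. For $n=2$ it is the tame symbol, up to inversion. A class is *unramified* if all its residues vanish.

We use the following notation.

- For a subgroup $U\subset F^*$, $\Lambda_n(U)\subset K_n(F)$ is generated by the symbols with all entries in $U$.
- For a set $T$ of points, $U_T$ is the group of functions whose divisor is supported on $T$. We write $U_{\le N}$ when $T$ consists of all points of degree at most $N$.
- For a divisor $D$, put $L(D)=H^0(C,\mathcal O_C(D))$ and $S(D)=\{P: L(D-P)\ne0\}$.
- $U(D)$ is generated by the quotients of nonzero elements of $L(D)$. If $D\ge0$, it is generated by $L(D)\setminus\{0\}$.

### Previous results

Bounds of this kind go back to Bass and Tate [BT] for global fields. Groenewegen [Gr] gave explicit bounds for number fields. For curves over arbitrary fields, the best results I know are those of de Jeu [dJ, Theorems 1.3 and 1.4]. He proves that if $C$ has a rational point $O$, then for $N\ge 3g$ and $D=3gO$ the tame symbol induces isomorphisms

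$$K_2(F)/\Lambda_2(U_{\le N})\cong\bigoplus_{\deg P>N}k(P)^*,\qquad K_2(F)/\Lambda_2(U(D))\cong\bigoplus_{P\notin S(D)}k(P)^*.$$

Without a rational point, and for $n>2$, he obtains only surjectivity statements [dJ, Proposition 1.2, Remark 2.1]. He remarks that extending his kernel argument to curves without a rational point would probably not give an optimal result. He shows sharpness only for $g=1$ [dJ, Remark 4.9].

### New results

**Theorem A.** *Let $O$ be a divisor of degree $e\ge1$ on $C$, and let $n\ge1$.*

*(a) For every $N\ge3(g+e-1)$, the residue maps induce an isomorphism*
$$K_n(F)/\Lambda_n(U_{\le N})\ \xrightarrow{\ \sim\ }\ \bigoplus_{\deg P>N}K_{n-1}(k(P)).$$

*(b) Suppose $O$ is effective. For every divisor $D$ with $\deg D\ge3g+2e-2$, the residue maps induce an isomorphism*
$$K_n(F)/\Lambda_n(U(D))\ \xrightarrow{\ \sim\ }\ \bigoplus_{P\notin S(D)}K_{n-1}(k(P)).$$

*(c) Let $D_1\ge\dots\ge D_n\ge0$ be divisors with $2\deg D_{i+1}\ge\deg D_i+2g-1$ for $i<n$. Then $\Lambda_n(U(D_1))$ is generated by the symbols $\{f_1,\dots,f_n\}$ with $0\ne f_i\in L(D_i)$.*

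De Jeu's isomorphisms are the case $n=2$, $O$ a rational point and $D=3gO$ of (a) and (b). Part (c) strengthens his result in that case too.

**Corollary.** *If $O$ is a rational point, every unramified class in $K_n(F)$ is an integer combination of symbols $\{f_1,\dots,f_n\}$ with*
$$f_i\in L\big((2g+\lfloor g/2^{i-1}\rfloor)\,O\big).$$

For $n=2$ the pole orders are $(3g,\lfloor5g/2\rfloor)$ instead of $(3g,3g)$.

Part (b) applies to every curve of genus $g\ge2$, with $O$ an effective canonical divisor and $D=4O$. It also has a cohomological consequence. Let $m$ be invertible in $k$. Tensor (b) with $\mathbb Z/m$ and use the norm residue isomorphism $K_n/m\cong H^n(-,\mu_m^{\otimes n})$ [Vo]. It follows that every unramified class in $H^n(F,\mu_m^{\otimes n})$ is a sum of cup products of Kummer classes of elements of $U(D)$.

The second theorem concerns optimality. Its curves are smooth, projective and geometrically connected.

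**Theorem B.** *Let $g\ge1$.*

*(a) There is a curve of genus $g$ over $\mathbb Q$, with a rational point $O$, that has an unramified class outside $\Lambda_2(U((3g-1)O))$.*

*(b) Let $e>1$ be a prime power dividing $g-1$. There is a curve of genus $g$ and index $e$ over a number field, with a point $O$ of degree $e$, that has an unramified class outside $\Lambda_2(U(D))$. Here $D$ is the multiple of $O$ of degree $3g+2e-3$.*

*(c) There is a curve of genus $g$ over the rational function field $\mathbb Q(t,s)$, with a rational point, that has an unramified class $\xi$ such that $m\xi\notin\Lambda_2(U_{\le3g-1})$ for every integer $m\ne0$.*

*The same statements hold for every $K_n$ with $n>2$, after adjoining $n-2$ variables to the ground field.*

Thus both of de Jeu's bounds are optimal in every genus, even after tensoring with $\mathbb Q$. Since the index divides $2g-2$, part (b) covers every index that is a power of an odd prime. I do not claim optimality for the indices not listed, or for the smaller bounds in Theorem A(c).

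We use Riemann–Roch throughout: $\dim L(D)\ge\deg D+1-g$, with equality if $\deg D>2g-2$. In particular, every divisor class of degree at least $g$ contains an effective divisor. In Sections 2–4, $O$ has degree $e\geq 1$ and
$$\gamma=g+e-1.$$

## 2. Adding one point

We follow the inductive scheme of Milnor [Mi, §2] and Bass–Tate [BT]. Step 1 below is the dimension count of [dJ, Lemma 1.5]. The key point is Step 3, a simultaneous approximation in the spirit of the geometry of numbers in [Gr]. It replaces the rewriting of symbols in [dJ] by a statement about units, which is why all $n$ can be treated at once.

Fix a point $P$ of degree $d>2\gamma$. Let $T$ be a set of points that contains all points of degree $<d$ but does not contain $P$. Put $U=U_T$.

Call a divisor *confined* if every effective divisor linearly equivalent to it is supported on $T$. Every divisor of degree $<d$ is confined. If $B'\le B$ and $B$ is confined, then so is $B'$.

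Call $u\in U$ *short* if $(u)_\infty-O$ is confined. There are two sources of short elements.

- Every $u\in U$ of degree at most $d$ is short.
- If $B$ and $B-O$ are confined, every quotient $b/b'$ of nonzero elements of $L(B)$ is a short element of $U$. Indeed, $(b/b')_\infty\le\operatorname{div}(b')+B$.

**Proposition 1.** *Assume that:*

1. *there is $\pi\in F^*$ with $\operatorname{div}(\pi)-P$ supported on $T$;*
2. *$U$ is generated by short elements;*
3. *there is a divisor $B$ such that $B$ and $B-O$ are confined and $3\dim L(B)>2d$.*

*Then for every $n\ge1$, $\partial_P$ induces an isomorphism*
$$\Lambda_n(U_{T\cup\{P\}})/\Lambda_n(U)\cong K_{n-1}(k(P)).$$

*Proof.* Let $U^\circ\subset U$ be generated by the elements $u\in U$ with $1-u\in\pi U$. These have value $1$ at $P$. We first show that evaluation $U/U^\circ\to k(P)^*$ is an isomorphism.

*Step 1: lifting one element.* We have $\dim L(P-O)\ge d-\gamma>d/2$. Choose an effective divisor $A\sim P-O$. Since $\deg A<d$, all nonzero elements of $L(A)$ lie in $U$. In particular, evaluation at $P$ is injective on $L(A)$.

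For $x\in k(P)^*$, the linear map
$$L(A)^2\to k(P),\qquad(a,a')\mapsto a(P)-xa'(P)$$
has a nonzero kernel. So $x=w(P)$ for some $w=a/a'$ with $a,a'\in L(A)\setminus\{0\}$. This $w$ is short. If $x\ne1$, then $1-w=(a'-a)/a'$ also lies in $U$.

*Step 2: short elements with the same value agree modulo $U^\circ$.* Let $u$ be short with $u(P)=x$, and let $w=a/a'$ be as in Step 1. It suffices to show that $w/u\in U^\circ$.

Put $c=a'u-a$. We may assume $c\ne0$. Since $c(P)=0$, the divisor
$$\operatorname{div}(c)+A+(u)_\infty-P$$
is effective. It is linearly equivalent to $(u)_\infty-O$, so it is supported on $T$. Hence $c\in\pi U$, and $1-w/u=c/(a'u)\in\pi U$.

We can therefore define $\phi:k(P)^*\to U/U^\circ$ by sending $x$ to the class of any short element with value $x$.

*Step 3: $\phi$ is a homomorphism.* Replace $B$ by a linearly equivalent effective divisor. Then all nonzero elements of $L(B)$ lie in $U$. For $x,y\in k(P)^*$, the linear map
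$$L(B)^3\to k(P)^2,\qquad(b_0,b_1,b_2)\mapsto\big(b_1(P)-xb_0(P),\ b_2(P)-yb_1(P)\big)$$
has a nonzero kernel by assumption 3. All three entries of a nonzero kernel element are nonzero, because evaluation is injective on $L(B)$. The functions $b_1/b_0$, $b_2/b_1$ and $b_2/b_0$ are short, with values $x$, $y$ and $xy$. Hence $\phi(xy)=\phi(x)\phi(y)$.

By assumption 2, $\phi$ is surjective. It is a section of evaluation, so $U/U^\circ\cong k(P)^*$.

*Step 4: symbols.* We have $U_{T\cup\{P\}}=U\times\pi^{\mathbb Z}$, which settles the case $n=1$. For $n\ge2$, consider the multilinear map
$$U^{n-1}\to\Lambda_n(U_{T\cup\{P\}})/\Lambda_n(U),\qquad(u_2,\dots,u_n)\mapsto\{\pi,u_2,\dots,u_n\}.$$
Its image generates the target, since $\{\pi,\pi\}=\{\pi,-1\}$.

If $1-u=\pi v$ with $u,v\in U$, then $\{\pi,u\}=-\{v,u\}$. So the map vanishes when an entry lies in $U^\circ$, and it factors through $(k(P)^*)^{n-1}$. By Step 1, each pair $(x,1-x)$ with $x\neq 0,1$ lifts to a pair $(w,1-w)$ in $U$. Hence the map induces a surjective homomorphism from $K_{n-1}(k(P))$. Following this homomorphism by $\partial_P$ gives the identity, so both are isomorphisms. ∎

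## 3. Generators for groups of units

Both lemmas in this section use the following observation. Let $k^*\subset U'\subset U_T$ be a subgroup. Let $\Pi$ be the group of divisors supported on $T$, modulo $\operatorname{div}(U')$, and write $[A]$ for classes in $\Pi$. Suppose there is a homomorphism
$$\Theta:\operatorname{Pic}C\to\Pi\quad\text{with}\quad\Theta(Q)=[Q]\ \text{ for all }Q\in T.\tag{1}$$
Then $[\operatorname{div}u]=0$ for all $u\in U_T$, and so $U'=U_T$.

**Lemma 2.** *Suppose $e$ is the index of $C$, and let $d>3\gamma$ be a multiple of $e$. Let $T$ contain all points of degree $<d$ and no point of degree $>d$. Then $U_T$ is generated by its elements of degree at most $d$.*

*Proof.* Let $U'$ be the subgroup they generate. Let $r$ be the multiple of $e$ with $g\le r\le\gamma$. Then $d\ge3r+e$. Fix a class $c_0\in\operatorname{Pic}C$ of degree $r$.

Every class $c$ with $r\le\deg c\le d$ contains an effective divisor $A$ supported on $T$. This is clear if $\deg c<d$. If $\deg c=d$, add effective representatives of $c_0$ and $c-c_0$.

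Put $\psi(c)=[A]$. This is well defined, because two choices of $A$ differ by the divisor of an element of $U_T$ of degree at most $d$. Moreover, $\psi(c+c')=\psi(c)+\psi(c')$ whenever all three terms are defined.

For a class $z$ of degree $0$ or $e$, put $\theta(z)=\psi(c_0+z)-\psi(c_0)$. We claim that
$$\psi(c+z)-\psi(c)=\theta(z)\tag{2}$$
whenever the left side is defined. If $\deg c\le2r$, then $\deg(c+c_0+z)\le d$, and
$$\psi(c+z)+\psi(c_0)=\psi(c+c_0+z)=\psi(c)+\psi(c_0+z).$$
If $\deg c>2r$, subtract $\psi(c)=\psi(c-c_0)+\psi(c_0)$ from $\psi(c+z)=\psi(c-c_0)+\psi(c_0+z)$. This proves (2).

By (2), $\theta$ is additive on $\operatorname{Pic}^0C$. Let $\Theta$ be the homomorphism on $\operatorname{Pic}C=\operatorname{Pic}^0C\oplus\mathbb ZO$ that agrees with $\theta$ on $\operatorname{Pic}^0C$ and on $O$. By (2), $\psi-\Theta$ is constant on the domain of $\psi$. The constant is zero, because $\psi(2c_0)=2\psi(c_0)$.

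Let $Q\in T$. If $\deg Q\ge r$, then $[Q]=\psi(Q)$. Otherwise $[Q]=\psi(c_0+Q)-\psi(c_0)$. In both cases $[Q]=\Theta(Q)$, which proves (1). ∎

**Lemma 3.** *If $O$ is effective and $N=\deg D\ge3g+2e-2$, then $U(D)=U_{S(D)}$.*

*Proof.* Take $T=S(D)$ and $U'=U(D)$. All effective divisors linearly equivalent to $D$ are supported on $T$ and have the same class $\delta\in\Pi$.

Let $A$ be effective with $\deg A\le N-g$. There is an effective $A'\sim D-A$. Hence $A$ is supported on $T$, and $[A]=\delta-[A']$ depends only on the linear equivalence class of $A$. This applies in particular to $A=O$.

For a class $c$ with $g\le\deg c\le N-g$, put $\psi(c)=[A]$, where $A\in c$ is effective. Whenever the terms are defined,
$$\psi(c+c')=\psi(c)+\psi(c'),\qquad\psi(c+O)=\psi(c)+[O].$$
For an arbitrary class $c$, put
$$\Theta(c)=\psi(c-jO)+j[O],$$
using any integer $j$ for which the right side is defined. The second identity shows that the choice of $j$ does not matter. We can always arrange that $g\le\deg(c-jO)\le\gamma$. Since $2\gamma\le N-g$, the first identity then shows that $\Theta$ is a homomorphism.

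If $A$ is effective of degree at most $N-g$, then $\Theta(A)=[A]$, as one sees by taking $j\le0$. Next choose $j$ with $g\le je\le\gamma$. Then $D\sim jO+A$ for some effective $A$, and both summands have degree at most $N-g$. So $\Theta(D)=\delta$.

Finally, let $Q\in T$ have degree $>N-g$. Then $D\sim Q+A$ with $A$ effective of degree $<g$. Thus $\Theta(Q)=\delta-[A]=[Q]$, and (1) holds. ∎

## 4. Proof of Theorem A

**Parts (a) and (b).** In (a) we may replace $O$ by a divisor whose degree is the index, since this only weakens the hypothesis on $N$.

Let $S$ be the set of points of degree at most $N$ in case (a), and let $S=S(D)$ in case (b). In case (b), $U_S=U(D)$ by Lemma 3. Well-order the points outside $S$ so that the degree is nondecreasing. For $P\notin S$ of degree $d$, put
$$T=T_P=S\cup\{Q\notin S:Q<P\}.$$
We check the hypotheses of Proposition 1.

*Case (a).* Here $d>3\gamma$. With $r$ as in Lemma 2, write $P\sim A+A'$ with $A$ and $A'$ effective of degrees $r$ and $d-r$. This gives $\pi$. Assumption 2 follows from Lemma 2. For assumption 3, take $B=P-O$. Both $B$ and $B-O$ have degree $<d$, and $3\dim L(B)\ge3(d-\gamma)>2d$.

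*Case (b).* Every $Q\notin S$ satisfies $\deg Q>\deg D-g\ge2\gamma$. In particular, $d>2\gamma$. For each such $Q$, choose an effective $A_Q\sim Q-O$ and a function $f_Q$ with
$$\operatorname{div}(f_Q)=Q-O-A_Q.$$
The poles of $f_Q$ are points of degree less than $\deg Q$. Take $\pi=f_P$.

Removing points in order of decreasing degree shows that $U_T$ is generated by $U_S=U(D)$ and the $f_Q$ with $Q\in T\setminus S$. These $f_Q$ have degree at most $d$, so they are short. The divisor $D$ is confined, and so is $D-O\le D$. Hence the generators of $U(D)$ are short as well. This proves assumption 2.

For assumption 3, take $B=P-O$ if $d>3\gamma$, as in case (a). If $d\le3\gamma$, take $B=D$. Then
$$3\dim L(D)\ge3(2\gamma+1)>2d.$$

So in both cases, for every $P\notin S$,
$$\partial_P:\Lambda_n(U_{T_P\cup\{P\}})/\Lambda_n(U_{T_P})\xrightarrow{\ \sim\ }K_{n-1}(k(P)).\tag{3}$$

The residues outside $S$ vanish on $\Lambda_n(U_S)$. Conversely, suppose $\xi\notin\Lambda_n(U_S)$ has no residue outside $S$. Take the least $P$ with $\xi\in\Lambda_n(U_{T_P\cup\{P\}})$. By (3), $\xi\in\Lambda_n(U_{T_P})$. An expression for $\xi$ in this group involves only finitely many points, which contradicts either the minimality of $P$ or $\xi\notin\Lambda_n(U_S)$. This proves injectivity.

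For surjectivity, take a finitely supported family of residues outside $S$. By (3), we can realize its component at the largest point of its support without creating residues at larger points. Well-founded induction finishes the proof.

**Part (c).** Put $V_i=U(D_i)\subset K_1(F)$, so that $V_{i+1}\subset V_i$. A product of such groups will mean the subgroup generated by products in the Milnor ring. We claim that $V_iV_i=V_iV_{i+1}$.

Let $M=\deg D_i$ and $m=\deg D_{i+1}$. From $2m\ge M+2g-1$ and $M\ge m$ we get $m\ge2g-1$. Hence
$$3\dim L(D_{i+1})\ge3(m+1-g)>M+m+1-g=\dim L(D_i+D_{i+1}).$$
So for nonzero $f,f'\in L(D_i)$ there are $a,b,c\in L(D_{i+1})$, not all zero, with $fa+f'b=c$. There are three cases.

- If $a=0$ or $b=0$, then $f'$ or $f$ lies in $V_{i+1}$.
- If $ab\ne0$ and $c=0$, then $\{fa,f'b\}=0$.
- If $abc\ne0$, then $\{fa/c,f'b/c\}=0$.

In each case, bilinearity and antisymmetry give $\{f,f'\}\in V_iV_{i+1}$. This proves the claim.

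By induction, $V_i^{\,j}=V_iV_{i+1}^{\,j-1}$ for all $j\ge1$. Therefore $V_1^{\,n}=V_1V_2\cdots V_n$. ∎

The Corollary follows from (b) and (c) with $D_i=(2g+\lfloor g/2^{i-1}\rfloor)O$.

## 5. Curves that degenerate to conjugate elliptic curves

On an elliptic curve, the functions in $L(2(0))$ are invariant under $\iota=[-1]$, while unramified classes need not be. This is de Jeu's obstruction in genus one. We carry it to higher genus by degenerating to a line with $h$ Galois-conjugate elliptic curves attached. A point of degree less than $3h$ can then specialize only to the line or to a point of degree at most $2$ on an elliptic component.

Fix the following data:

- a discrete valuation ring $R$ with uniformizer $s$, fraction field $k$ of characteristic $0$, and residue field $\kappa$;
- a separable field extension $\kappa'/\kappa$ of degree $h\ge1$, and a point $z\in\mathbb A^1_\kappa$ with residue field $\kappa'$;
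- an elliptic curve $\mathcal E$ over $R$, with generic fibre $E$.

Put $\bar E=\mathcal E\otimes_R\kappa'$. Inside $\mathcal E_\kappa\times\mathbb P^1$, consider
$$X_0=(\{0\}\times\mathbb P^1)\cup(\mathcal E_\kappa\times\{z\}).$$
Its second component is $\bar E$. We smooth $X_0$ using the tangential covers of Treibich and Verdier [TV], giving a direct construction.

**Lemma 4.** *There is a flat projective $R$-scheme $X$ with special fibre $X_0$ whose generic fibre is smooth and geometrically connected of genus $h$. It has a section through $(0,\infty)$, and a morphism $X\to\mathcal E$ extending the projection of $X_0$.*

*Proof.* Let $\eta$ generate $H^1(\mathcal E,\mathcal O)\cong R$, and let
$$0\to\mathcal O\to\mathcal V\to\mathcal O\to0$$
be the extension with class $s\eta$. Let $q:\Sigma=\operatorname{Proj}\operatorname{Sym}\mathcal V\to\mathcal E$, and let $\Sigma_\infty$ be the section defined by the quotient $\mathcal V\to\mathcal O$. The complement of $\Sigma_\infty$ parametrizes splittings of the extension. The extension splits modulo $s$, so the special fibre of $(\Sigma,\Sigma_\infty)$ is $(\mathcal E_\kappa\times\mathbb P^1,\mathcal E_\kappa\times\{\infty\})$.

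Let $\mathcal M$ be the line bundle on $\mathcal E$ associated with the zero section, and put $\mathcal L=\mathcal O_\Sigma(h)\otimes q^*\mathcal M$. Then $R^1q_*\mathcal L=0$, and $q_*\mathcal L=\operatorname{Sym}^h\mathcal V\otimes\mathcal M$ is an iterated extension of copies of $\mathcal M$. Hence $H^1(\Sigma,\mathcal L)=0$. So the equation of $X_0$ lifts to a section of $\mathcal L$. Its zero scheme $X$ is flat over $R$.

On $\Sigma_\infty\cong\mathcal E$, this section restricts to an element of $H^0(\mathcal E,\mathcal M)=R$ that is nonzero modulo $s$. Thus $X\cap\Sigma_\infty$ is the zero section of $\mathcal E$. This gives the required section of $X$. It also shows that $X_{\bar k}$ meets $\Sigma_\infty$ properly, with intersection number $1$.

Every complete curve in $\Sigma_{\bar k}$ meets $\Sigma_\infty$. Indeed, one that did not would have a normalization finite over $E_{\bar k}$ on which the extension splits. In characteristic $0$, the trace would then give $s\eta=0$ in $H^1(E_{\bar k},\mathcal O)$, which is false. As the intersection number is $1$, it follows that $X_{\bar k}$ is integral.

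Geometrically, $X_0$ is a line with $h$ disjoint elliptic curves attached at nodes. It has arithmetic genus $h$, and its dual graph is a tree. So $X_{\bar k}$ is at worst nodal, of arithmetic genus $h$, and its dual graph is a contraction of that tree. Being irreducible, $X_{\bar k}$ has no nodes and is smooth. ∎

For a discrete valuation $v$ with uniformizer $\varpi$, the *leading coefficient* of $u$ is the residue class of $u\varpi^{-v(u)}$. Taking leading coefficients induces a homomorphism on $K_2$, because it sends a pair $(u,1-u)$ to a pair of the form $(x,1-x)$, $(x,1)$, $(1,x)$ or $(x,-x)$. Let
$$\rho_0:k(E)^*\to\kappa(\mathcal E_\kappa)^*\subset\kappa'(\bar E)^*$$
be the leading coefficient along the special fibre of $\mathcal E$, with respect to $s$.

Now let $e=1$, or let $e$ be a power of $p=\operatorname{char}\kappa>0$. Assume that $k$ contains the $e$-th roots of unity. Assume also that there is an étale isogeny $\mathcal E_1\to\mathcal E$ over $R$ with constant kernel $G=\mathbb Z/e$. For $e=1$ these conditions are empty.

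**Proposition 5.** *There is a smooth projective geometrically connected curve $C/k$ of genus $e(h-1)+1$ and index $e$, with a point $O$ of degree $e$ and a finite morphism $\varphi:C\to E$, with the following property. If $\xi_0\in K_2(k(E))$ and $\rho_0(\xi_0)\in K_2(\kappa'(\bar E))$ is not $\iota$-invariant, then:*

1. *$\varphi^*\xi_0\notin\Lambda_2(U((3h-1)O))$;*
2. *if moreover $\bar E(\kappa')=\{0\}$, then $\varphi^*\xi_0\notin\Lambda_2(U_{\le3eh-1})$.*

*Proof.* *The curve.* Put $R'=R[\varpi]$ with $\varpi^e=s$. This is a discrete valuation ring with residue field $\kappa$. Its fraction field $k'$ is cyclic of degree $e$ over $k$. Identify $\operatorname{Gal}(k'/k)$ with $G$, and let $G$ act diagonally on
$$Z=(X\times_{\mathcal E}\mathcal E_1)\otimes_RR'.$$

The special fibre $Z_0$ is an étale $G$-cover of $X_0$. It consists of $\bar E_1=\mathcal E_1\otimes\kappa'$ and $e$ lines, and it is geometrically reduced and geometrically connected. By semicontinuity of $h^0(\mathcal O)$, the generic fibre $Z_{k'}$ is geometrically connected. It is étale of degree $e$ over $X_{k'}$, so it is smooth of genus $e(h-1)+1$.

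By Galois descent, $C=Z_{k'}/G$ is a curve over $k$ with $C_{k'}=Z_{k'}$. The map to $E$ descends to $\varphi:C\to E$. The fibre of $Z_{k'}$ over the rational point of $X_k$ from Lemma 4 is $G\times\operatorname{Spec}k'$. It descends to a point $O$ of $C$ with residue field $k'$.

*Specializing divisors.* Given a divisor $A$ on $C$, pull it back to $Z_{k'}$, take its closure in $Z$, and intersect with $Z_0$. The result is a $G$-invariant zero-cycle of degree $\deg A$. It is therefore the pullback of a zero-cycle $\bar A$ on $X_0$, with
$$\deg_\kappa\bar A=(\deg A)/e.\tag{4}$$
If $A$ is effective, so is $\bar A$. By (4), the index of $C$ is $e$. Also $\bar O=(0,\infty)$, which does not lie on $\bar E$.

*Specializing functions.* The component $\bar E_1$ defines a discrete valuation of $k'(C)$, with uniformizer $\varpi$ and residue field $\kappa'(\bar E_1)$. Let $\rho$ be the leading coefficient map. The group $G$ multiplies $\varpi$ by $e$-th roots of unity, and these reduce to $1$ in $\kappa$. Hence $\rho(u)$ is $G$-invariant for $u\in F^*=k(C)^*$. We obtain a homomorphism
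$$\rho:F^*\to\kappa'(\bar E)^*\quad\text{with}\quad\rho\circ\varphi^*=\rho_0.$$
As above, it induces a homomorphism on $K_2$.

The scheme $Z$ is smooth over $R'$ at the points above $\bar E\setminus\{0\}$. Near these points, the divisor of $u\varpi^{-v(u)}$ is the closure of the divisor of $u$. Thus
$$\operatorname{div}\rho(u)=\overline{\operatorname{div}u}\quad\text{on }\bar E\setminus\{0\}.\tag{5}$$

*Proof of 1.* Let $0\ne u\in L((3h-1)O)$. By (4) and (5), the divisor of $\rho(u)$ on $\bar E\setminus\{0\}$ is effective, of degree at most $3h-1$ over $\kappa$. Its degree over $\kappa'$ is therefore at most $2$. So $\rho(u)\in L(2(0))$, and $\rho(u)$ is $\iota$-invariant. Hence $\rho$ maps $\Lambda_2(U((3h-1)O))$ to $\iota$-invariant classes. But $\rho(\varphi^*\xi_0)=\rho_0(\xi_0)$ is not invariant.

*Proof of 2.* Let $u\in U_{\le3eh-1}$. By (4) and (5), every zero or pole of $\rho(u)$ has degree at most $2$ over $\kappa'$. Since $\bar E(\kappa')=\{0\}$, the origin is the only point of degree $1$, and every point of degree $2$ is linearly equivalent to $2(0)$. So $\rho(u)$ lies in the group generated by $L(2(0))\setminus\{0\}$ and is $\iota$-invariant. Conclude as before. ∎

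## 6. Proof of Theorem B

The pullback of an unramified class under $\varphi$ is unramified. So it suffices to choose the data of Section 5 together with an unramified $\xi_0$ such that $\rho_0(\xi_0)$ is not $\iota$-invariant.

For (a) and (b) we use a theorem of Tate [Ta, Theorem 6.3]. Let $\Phi$ be a global function field containing a root of unity $\zeta$ of prime order $\ell$. The theorem says that $\Phi^{*\ell}$ has index $\ell$ in the group $\{f\in\Phi^*:\{\zeta,f\}=0\}$. Since $K_2$ of a finite field vanishes, this group consists exactly of the constants times $\ell$-th powers. This gives the following criterion.

> **(∗)** Let $\kappa'$ be finite. Let $\zeta\in\kappa'^*$ and $Q\in\bar E(\kappa')$ have the same odd prime order $\ell$. If $\operatorname{div}f=\ell(Q)-\ell(-Q)$ and $\iota^*f=1/f$, then $\{\zeta,f\}$ is not $\iota$-invariant.

Indeed, $(Q)-(-Q)$ is not principal, so $\{\zeta,f\}$ has order exactly $\ell$. The involution $\iota$ sends it to its negative.

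**Part (a).** Take $e=1$, $h=g$, $R=\mathbb Z_{(7)}$ and $\kappa'=\mathbb F_{7^g}$. Let
$$E:\ y^2+y+1=x^3,\qquad\xi_0=\{y,\ y^2+y+1\}.$$
The discriminant is $-243$, so $E$ has good reduction at $7$.

The class $\xi_0$ is unramified. At the zeros of $y$, the second entry has value $1$. The zeros of the second entry have order $3$, and $y^3=1$ there. At the origin, the tame symbol is the value of $(y^2+y+1)^3/y^6$, which is $1$.

Let $\zeta=2\in\mathbb F_7^*$, which has order $3$. Modulo $7$ we have $y^2+y+1=(1-\zeta y)(1-\zeta^{-1}y)$. The Steinberg relation and $K_2(\mathbb F_7)=0$ give
$$\rho_0(\xi_0)=\Big\{\zeta,\frac{1-\zeta^{-1}y}{1-\zeta y}\Big\}=\{\zeta,f\},\qquad f=\frac{y-\zeta}{y-\zeta^{-1}}.$$
Here $\operatorname{div}f=3(Q)-3(-Q)$ with $Q=(0,\zeta)$ of order $3$. Since $\iota^*y=-1-y$, we have $\iota^*f=1/f$. Now apply (∗) and Proposition 5(1).

**Part (b).** Let $e$ be a power of the prime $p$, put $h=1+(g-1)/e$, and choose an odd prime $\ell\ne p$. Lift a Weierstrass equation of an ordinary elliptic curve over $\mathbb F_p$ to $\mathbb Z$. Let $k$ be a number field over which all the $e\ell$-torsion of the lifted curve is rational. By the Weil pairing, $k$ contains the $e\ell$-th roots of unity.

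Let $R$ be the localization of the ring of integers of $k$ at a prime above $p$. Let $\mathcal E_1/R$ be the resulting elliptic curve, and let $\kappa'/\kappa$ be the extension of degree $h$.

The special fibre of $\mathcal E_1$ is ordinary, so it has a geometric point of order $e$. This point lifts to an $R$-point of $\mathcal E_1[e]$, because that group scheme is finite and flat with constant generic fibre. The lift generates a constant subgroup $G\cong\mathbb Z/e$. Put $\mathcal E=\mathcal E_1/G$.

Choose $Q\in E(k)$ and $\zeta\in k^*$ of order $\ell$, and a function $f_1$ with divisor $\ell(Q)-\ell(0)$. Put $f=f_1/\iota^*f_1$ and $\xi_0=\{\zeta,f\}$. This class is unramified, because $\operatorname{div}f$ is divisible by $\ell$. As $\ell\ne p$, the reductions of $\zeta$, $Q$ and $f$ satisfy (∗).

Proposition 5(1) now gives the result, since $e(h-1)+1=g$ and
$$\deg\big((3h-1)O\big)=3(g+e-1)-e=3g+2e-3.$$

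**Part (c).** Let $E_0/\mathbb Q$ be an elliptic curve with $E_0(\mathbb Q)=\{0\}$, for example the curve 11a2 in Cremona's tables. For every elliptic curve over $\mathbb Q$, there is an unramified class $\xi_0$ of infinite order in $K_2$ of its function field with $\iota^*\xi_0=-\xi_0$. This follows from modularity [BCDT] and Beilinson's theorem on modular curves [Be]; see [dJ, Remark 4.9]. Fix such a class for $E_0$.

Take $e=1$, $h=g$, $\kappa=\mathbb Q(t)$, $\kappa'=\mathbb Q(t^{1/g})$, $R=\kappa[s]_{(s)}$ and $\mathcal E=E_0\otimes R$. The field $\kappa'$ is purely transcendental over $\mathbb Q$. Hence $\bar E(\kappa')=\{0\}$, and $K_2(\mathbb Q(E_0))$ injects into $K_2(\kappa'(\bar E))$. So for $m\ne0$ the class $\rho_0(m\xi_0)=m\xi_0$ is not $\iota$-invariant. By Proposition 5(2), $\xi=\varphi^*\xi_0$ has the required property.

**Higher $n$.** Let $\xi\in K_n(F)$ be one of these examples, and let $w$ be a new variable. The class $\{w\}\cdot\xi$ is unramified on $C_{k(w)}$. Its residue for the $w$-adic valuation of $F(w)$ is $\xi$.

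We have $L(D_{k(w)})=L(D)\otimes_kk(w)$. So the $w$-adic leading coefficient of an element of $U(D_{k(w)})$ lies in $U(D)$. Specialization of divisors at $w=0$ preserves effectivity and degree. Hence leading coefficients also take the group $U_{\le N}$ of $C_{k(w)}$ into that of $C$, and the index is unchanged.

The $w$-adic residue therefore maps each relevant group $\Lambda_{n+1}$ for $C_{k(w)}$ into the corresponding group $\Lambda_n$ for $C$. Thus $\{w\}\cdot\xi$ is an example in $K_{n+1}$, and induction completes the proof. ∎
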